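\documentclass{amsart}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\w}{\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Submetrizability of paratopological groups by averaging]{A short proof of the Banakh--Ravsky bounds\\ on the submetrizability number and $i$-weight\\ of paratopological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Banakh and Ravsky that first countable Hausdorff paratopological groups are submetrizable, together with their bounds on the submetrizability number, the $i$-weight, and the pseudocharacter of the quasi-Roelcke uniformity. The metric is obtained by repeatedly averaging a function with its local supremum. Two of the bounds come out stronger than before. We also show in ZFC that their group ${\uparrow}\IZ^{\w_1}$ is not submetrizable, which solves a problem they posed.
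\end{abstract}
\maketitle

\section*{Introduction}

Arhangelskii \cite[3.11]{Ar} asked whether a first countable Hausdorff paratopological group must carry a continuous metric. Lin and Liu \cite{LL} settled several cases, including the abelian one. Banakh and Ravsky \cite{BR1} gave the full affirmative answer by introducing the quasi-Roelcke uniformity $\Q$. In \cite[Theorem 6.4]{BR2} they proved the quantitative form: every Hausdorff paratopological group $G$ satisfies
$$sm(G)\le\psi(\Q)\le\chi(G),\qquad iw(G)\le\psi(\Q)\cdot\log\ell(\Q)\le\chi(G)\cdot\log dc(G).$$
They completed it with five upper bounds on $\psi(\Q)$ \cite[Theorem 6.5]{BR2}. We prove both theorems directly from the definitions.

We keep the entourages of $\Q$, which are the key idea of \cite{BR1}, and replace the three substantial tools that are applied to them.
\begin{itemize}
\item In \cite{BR1,BR2} the pseudometrics are supplied by the metrization lemma for uniformities \cite[8.1.10]{Eng}. This lemma is usually proved by minimizing over chains \cite{Fr} or by building a family of sets indexed by dyadic fractions \cite{Ka,BR3}. We use instead an explicit recursion, whose analysis is a one-line induction.
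\item In \cite{BR2} the $i$-weight is estimated through Kowalsky's embedding of metric spaces into powers of hedgehogs \cite[4.4.9]{Eng}. We write down the separating functions directly.
\item In \cite{BR2} the bounds on $\psi(\Q)$ rest on four separate constructions for normally $\pm$-subcommuting quasi-uniformities (Theorems 4.4 and 4.5 there). We obtain all five from a single conjugation, and the last two improve.
\end{itemize}

Section~\ref{s1} fixes the notation. Section~\ref{s2} contains the recursion and the answer to Arhangelskii's question. In Section~\ref{s3} we prove the displayed inequalities in the full generality of \cite{BR2}, that is, for monoids with open shifts and for bi-quasi-uniformizable spaces. Section~\ref{s4} gives the bounds on $\psi(\Q)$. In Section~\ref{s5} we treat the main counterexample of \cite{BR2}.

\section{Preliminaries}\label{s1}

\subsection{Cardinal characteristics}
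All spaces have at least two points, and $\IN=\w\setminus\{0\}$. For a cardinal $\kappa$ put $\log\kappa=\min\{\lambda:2^\lambda\ge\kappa\}$. For a space $X$,
\begin{itemize}
\item $sm(X)$ is the least size of a point-separating family of continuous pseudometrics;
\item $iw(X)$ is the least size of a point-separating family of continuous real functions;
\item $dc(X)$ is the supremum of the sizes of discrete families of non-empty open sets;
\item $\chi(X)$ is the character.
\end{itemize}
A space is {\em submetrizable} if it has a continuous metric. For a relation $E\subset X\times X$ we write $B(x;E)=\{y:(x,y)\in E\}$ and $B(A;E)=\bigcup_{a\in A}B(a;E)$. Relations are composed from left to right.

\subsection{The quasi-Roelcke entourages}
Let $X$ be a topological monoid with {\em open shifts}, meaning that all maps $x\mapsto axb$ are open. Every paratopological group (a group with jointly continuous multiplication) is such a monoid. Let $\N$ be the family of open neighborhoods of the unit $e$. Following \cite{BR1}, for $V\in\N$ put
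$$E_V=\{(x,y):Vx\cap yV\ne\emptyset\},\qquad Q_V=E_V\cap E_V^{-1}.$$
We need three properties of these relations.
\begin{itemize}
\item[(E1)] $E_VE_V\subset E_{V^2}$, because $ux=yv$ and $u'y=zv'$ give $u'ux=zv'v$.
\item[(E2)] $B(x;Q_V)$ is a neighborhood of $x$, because it contains $Vx\cap xV$.
\item[(E3)] If $X$ is Hausdorff and $V$ runs over a base at $e$, then $\bigcap_VE_V$ is the diagonal $\Delta_X$, because $Vx\cap yV=\emptyset$ for $x\ne y$ and small $V$.
\end{itemize}
The filter $\Q$ generated by the sets $Q_V$ is the {\em quasi-Roelcke uniformity}. For Hausdorff $X$, its {\em pseudocharacter} $\psi(\Q)$ is the least number of sets $Q_V$ whose intersection is $\Delta_X$. Its {\em boundedness number} $\ell(\Q)$ is the least $\kappa$ such that for each $V\in\N$ we have $X=B(A;Q_V)$ for some $A$ with $|A|\le\kappa$.

\section{Pseudometrics obtained by averaging}\label{s2}

\begin{lemma}\label{avg}
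Let $X$ be a set. Suppose that sets $x\in N_n(x)\subset X$ are given for all $x\in X$ and $n\in\w$, that $N_0(x)=X$, and that
$$y\in N_n(x)\ \Longrightarrow\ N_n(y)\subset N_{n-1}(x)\qquad(n\in\IN).$$
Then there is a pseudometric $d$ on $X$ such that for every $n\in\IN$
\begin{enumerate}
\item[(a)] $d(x,y)\le2^{1-n}$ if $y\in N_n(x)$ and $x\in N_n(y)$;
\item[(b)] $d(x,a)\ge2^{-n}$ if $a\notin N_n(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $a\in X$. Let $f_0$ be the characteristic function of $\{a\}$, and define $f_n:X\to[0,1]$ by
$$f_n(x)=\tfrac12\Big(f_{n-1}(x)+\sup_{N_n(x)}f_{n-1}\Big).$$
We claim that
\begin{equation}\label{osc}
f_n(y)\le f_n(x)+2^{-n}\quad\text{whenever }y\in N_n(x).
\end{equation}
This is clear for $n=0$. As $y\in N_n(x)$ and $N_n(y)\subset N_{n-1}(x)$, the inductive step is
$$2f_n(y)=f_{n-1}(y)+\sup_{N_n(y)}f_{n-1}\le\sup_{N_n(x)}f_{n-1}+\big(f_{n-1}(x)+2^{1-n}\big)=2f_n(x)+2^{1-n}.$$

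Since $x\in N_n(x)\subset N_{n-1}(x)$, inequality \eqref{osc} for $n-1$ gives $0\le f_n-f_{n-1}\le2^{-n}$. So the functions $f_n$ have a limit $g_a$, and $f_n\le g_a\le f_n+2^{-n}$. Consider the pseudometric
$$d(x,y)=\sup_{a\in X}|g_a(x)-g_a(y)|.$$
By \eqref{osc}, $g_a(y)\le g_a(x)+2^{1-n}$ for $y\in N_n(x)$, which proves (a).

Outside $\{a\}$ we have $f_{n-1}\le\sum_{0<k<n}2^{-k}=1-2^{1-n}$. So $a\notin N_n(x)$ implies $f_n(x)\le1-2^{1-n}$, and hence $g_a(x)\le1-2^{-n}$. As $g_a(a)=1$, this proves (b).
\end{proof}

\begin{proposition}\label{pm}
Let $X$ be a topological monoid with open shifts, and let $V_n\in\N$ satisfy $V_{n+1}^2\subset V_n$ for $n\in\IN$. Then $X$ has a continuous pseudometric $d$ with
$$\{d<2^{-n}\}\subset Q_{V_n}\subset\{d\le2^{1-n}\}\qquad(n\in\IN).$$
\end{proposition}

\begin{proof}
By (E1), Lemma~\ref{avg} applies to $N_n(x)=B(x;E_{V_n})$, $n\in\IN$. The first inclusion follows from (b) and the symmetry of $d$. The second is (a), and together with (E2) it makes $d$ continuous.
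\end{proof}

If $X$ is Hausdorff and the sets $V_n$ form a base at $e$, then $d$ is a metric by (E3). This proves:

\begin{corollary}[Banakh--Ravsky]
First countable Hausdorff topological monoids with open shifts, in particular first countable Hausdorff paratopological groups, are submetrizable.
\end{corollary}

\begin{remark}
The statement of Lemma~\ref{avg} is a form of the classical metrization lemma, and passing from functions to a pseudometric by a supremum is standard. The level sets of the $f_n$ form a dyadic scale of the kind used by Urysohn and Kakutani \cite{Ka}, but here they never have to be named or compared. The closest relative of our recursion that we know is the proof of Urysohn's lemma in \cite{ML}, which takes midpoints along a binary tree of pairs of sets.
\end{remark}

\section{The submetrizability number and $i$-weight of topological monoids}\label{s3}

The next lemma uses the well-ordering device from the proofs that metric spaces are paracompact, due to Stone \cite{St} and Rudin \cite{Ru}.

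\begin{lemma}\label{code}
For an open cover $\mathcal O$ of a pseudometric space $(X,d)$ there is a family of at most $\w\cdot\log|\mathcal O|$ continuous real functions which separates any two points not lying in a common member of $\mathcal O$.
\end{lemma}

\begin{proof}
Let $\lambda=\log|\mathcal O|$. Write $\mathcal O=\{O_s:s\in S\}$ with $S\subset\{0,1\}^\lambda$, and well-order $S$. Let $s_x$ be the first $s$ with $x\in O_s$. For $m\in\IN$ let $X_m$ be the set of points $x$ whose open $\frac1m$-ball lies in $O_{s_x}$. These sets increase and cover $X$.

If $x,y\in X_m$ and $d(x,y)<\frac1m$, then $y\in O_{s_x}$ and $x\in O_{s_y}$, so $s_x=s_y$. Thus for $i\in\lambda$ the distance to the set $F_{m,i}=\{x\in X_m:s_x(i)=0\}$ is at least $\frac1m$ on $X_m\setminus F_{m,i}$. Take the distance functions of all non-empty sets $F_{m,i}$. If no member of $\mathcal O$ contains both $x$ and $y$, then $s_x(i)\ne s_y(i)$ for some $i$. The distance to $F_{m,i}$ then separates $x$ and $y$ for any $m$ with $x,y\in X_m$.
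\end{proof}

\begin{theorem}[{\cite[Theorems 5.2 and 6.4]{BR2}}]\label{main}
Let $X$ be a Hausdorff topological monoid with open shifts. Then continuous real functions separate the points of $X$, and
$$sm(X)\le\psi(\Q)\le\chi(X),\qquad iw(X)\le\psi(\Q)\cdot\log\ell(\Q)\le\chi(X)\cdot\log dc(X).$$
\end{theorem}

\begin{proof}
By (E3), $\psi(\Q)\le\chi(X)$. Fix $\mathcal V\subset\N$ of size $\psi(\Q)$ with $\bigcap_{V\in\mathcal V}Q_V=\Delta_X$. For each $V\in\N$ apply Proposition~\ref{pm} to a sequence $(V_n)$ with $V_1=V$, and call the resulting pseudometric $d_V$. Since $\{d_V<\frac12\}\subset Q_V$, the family $(d_V)_{V\in\mathcal V}$ separates points. So $sm(X)\le\psi(\Q)$.

Since $d_V\le\frac18$ on $Q_{V_4}$, at most $\ell(\Q)$ open $d_V$-balls of radius $\frac14$ cover $X$. Any two points of such a ball form a pair in $Q_V$. By Lemma~\ref{code}, the pairs outside $Q_V$ are separated by at most $\w\cdot\log\ell(\Q)$ continuous functions. Letting $V$ run over $\mathcal V$, we get $iw(X)\le\psi(\Q)\cdot\log\ell(\Q)$ if $\psi(\Q)$ is infinite. If it is finite, then some $Q_V$ equals $\Delta_X$, so $X$ is discrete and $iw(X)\le\log|X|=\log\ell(\Q)$.

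It remains to show that $\ell(\Q)\le dc(X)$. Given $V\in\N$, take a maximal set $A$ with pairwise $d_V$-distances at least $\frac12$. Then $X=B(A;Q_V)$. The open $d_V$-balls of radius $\frac18$ centered in $A$ form a discrete family, so $|A|\le dc(X)$.
\end{proof}

\begin{remark}
The same proof gives \cite[Theorem 3.3]{BR2} on bi-quasi-uniformizable spaces. There a Hausdorff topology is generated by each of two quasi-uniformities $\LL,\RR$, and every relation $RL^{-1}$ with $R\in\RR$, $L\in\LL$ contains some $\tilde L^{-1}\tilde R$ with $\tilde R\in\RR$, $\tilde L\in\LL$. The conclusion is that of Theorem~\ref{main}, with the relations $E=RL^{-1}$ in place of $E_V$ and with $\chi(\LL)\cdot\chi(\RR)$ in place of $\chi(X)$. Here $\chi$ of a quasi-uniformity is the least size of its base.

Only the analogues of (E1)--(E3) need checking. For (E1), take $R_1^2\subset R$ and $L_1^2\subset L$, and then $R_2\subset R_1$ and $L_2\subset L_1$ with $L_2^{-1}R_2\subset R_1L_1^{-1}$. Then $(R_2L_2^{-1})^2\subset E$. For (E2), note that $R\cap L\subset E\cap E^{-1}$. For (E3), let $R$ and $L$ run over bases, and note that $(x,y)\notin E$ when $B(x;R)\cap B(y;L)=\emptyset$.
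\end{remark}

\section{The pseudocharacter of the quasi-Roelcke uniformity on paratopological groups}\label{s4}

In this section $G$ is a Hausdorff paratopological group, so that
$$B(x;Q_V)=VxV^{-1}\cap V^{-1}xV.$$
We first express the invariants used in \cite{BR2} in group terms; the letter $\LL$ refers to the left quasi-uniformity. For $U\in\N$ let $U^{\pm n}=UU^{-1}U\cdots$ and $U^{\mp n}=U^{-1}UU^{-1}\cdots$, with $n$ factors each, and let $U^{\vee n}=U^{\pm n}\cap U^{\mp n}$. For $\sigma\in\{\pm n,\mp n,\vee n\}$,
\begin{itemize}
\item $G$ is {\em $\sigma$-separated} if $\bigcap_{U\in\N}U^\sigma=\{e\}$, and then $\psi(\LL^\sigma)$ is the least number of sets $U^\sigma$ with intersection $\{e\}$;
\item $\ell(\LL^\sigma)$ is the least $\kappa$ such that for each $U\in\N$ we have $G=AU^\sigma$ for some $A$ with $|A|\le\kappa$.
\end{itemize}
Two further invariants depend only on the topology:
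\begin{itemize}
\item $\overline\psi(G)$ is the least number of sets $\overline U$, $U\in\N$, with intersection $\{e\}$;
\item $\ell^{\pm2}(G)$ is the least $\kappa$ such that for any choice of neighborhoods $M_x\ni x$, $x\in G$, there is $Z\subset G$ with $|Z|\le\kappa$ such that every $M_x$ meets some $M_z$, $z\in Z$.
\end{itemize}
For $g\ne e$ there is $U\in\N$ with $UgU\cap U=\emptyset$, that is, $g\notin U^{\mp3}$. Since $U^{\pm3}=(U^{\mp3})^{-1}$ and $U^{\pm2}\cup U^{\mp2}\subset U^{\mp3}$, the group $G$ is $\sigma$-separated for $\sigma\in\{\pm2,\mp2,\vee2,\pm3\}$.

\begin{lemma}\label{conj}
Let $U\in\N$ and $G=AW$ for some sets $A,W\subset G$. Put $V_a=U\cap aUa^{-1}$ for $a\in A$. If $(x,y)\in\bigcap_{a\in A}Q_{V_a}$, then
$$x^{-1}y\in W^{-1}UWU^{-1}\cap W^{-1}U^{-1}WU.$$
\end{lemma}

\begin{proof}
Write $x=aw$ with $a\in A$ and $w\in W$. Then $x^{-1}V_ax\subset w^{-1}Uw$, while $x^{-1}y$ lies in both $(x^{-1}V_ax)V_a^{-1}$ and $(x^{-1}V_ax)^{-1}V_a$.
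\end{proof}

The choice of $V_a$ is implicit in the proof of \cite[Theorem 4.4(1,3)]{BR2}. The gain comes from leaving $W$ arbitrary and keeping both halves of $Q_{V_a}$. The next lemma is needed only for the second inequality in Theorem~\ref{bounds}(1). Its proof is that of \cite[Proposition 4.6]{BR2}, shortened by the group notation.

\begin{lemma}\label{hs}
Both $\psi(\LL^{\pm2})$ and $\psi(\LL^{\mp2})$ are at most $\overline\psi(G)\cdot\ell^{\pm2}(G)$.
\end{lemma}

\begin{proof}
Reversing the multiplication interchanges the two cardinals, so we treat the first. It suffices to find, for each $O\in\N$, at most $\ell^{\pm2}(G)$ sets $VV^{-1}$ whose intersection lies in $\overline O$.

Take $U\in\N$ with $U^3\subset O$ and put $C=\overline{U^2}$, so that $UC\subset\overline O$. For each $z\in G$ choose $V_z\in\N$ with $V_z\subset U$, such that $zV_z^2\cap U^2=\emptyset$ if $z\notin C$, and $zV_z\cap\overline O=\emptyset$ if $z\notin\overline O$. Let $Z$ be given by the definition of $\ell^{\pm2}(G)$ for the neighborhoods $M_z=Uz\cap zV_z$.

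Let $y\notin\overline O$. For some $z\in Z$ there is a point $uy\in M_y\cap M_z$, where $u\in U$. This point lies in $Uz\setminus\overline O$, so $z\notin C$. Hence the sets $uyV_z\subset zV_z^2$ and $uV_z\subset U^2$ are disjoint, which means that $y\notin V_zV_z^{-1}$.
\end{proof}

\begin{theorem}\label{bounds}
Every Hausdorff paratopological group $G$ satisfies:
\begin{enumerate}
\item $\psi(\Q)\le\min\{\psi(\LL^{\pm2})\cdot\ell(\LL^{\mp1}),\ \psi(\LL^{\mp2})\cdot\ell(\LL^{\pm1})\}$\newline
$\phantom{\psi(\Q)}\le\overline\psi(G)\cdot\ell^{\pm2}(G)\cdot\min\{\ell(\LL^{\mp1}),\ell(\LL^{\pm1})\}$;
\item $\psi(\Q)\le\psi(\LL^{\vee2})\cdot\ell(\LL^{\mp1})\cdot\ell(\LL^{\pm1})$;
\item $\psi(\Q)\le\psi(\LL^{\pm3})\cdot\ell(\LL^{\vee2})$;
\item $\psi(\Q)\le\psi(\LL^{\mp4})\cdot\ell(\LL^{\mp2})$ if $G$ is $\mp4$-separated;
\item $\psi(\Q)\le\psi(\LL^{\pm4})\cdot\ell(\LL^{\pm2})$ if $G$ is $\pm4$-separated.
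\end{enumerate}
\end{theorem}

\begin{proof}
If $G$ is discrete, all the pseudocharacters equal $1$ and there is nothing to prove. Otherwise they are all infinite. Given $O\in\N$, take $U\in\N$ with $U^3\subset O$ and apply Lemma~\ref{conj} to $W=U^\tau$, for each $\tau$ in the table below. In every row, the third entry contains one of the two products in the lemma and is contained in $O^\sigma$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\tau&W&x^{-1}y\text{ belongs to}&\sigma\\ \hline
\mp1&U^{-1}&U\cdot U\cdot U^{-1}\cdot U^{-1}&\pm2\\
\pm1&U&U^{-1}\cdot U^{-1}\cdot U\cdot U&\mp2\\
\vee2&UU^{-1}\cap U^{-1}U&UU^{-1}\cdot U^{-1}\cdot U^{-1}U\cdot U&\pm3\\
\mp2&U^{-1}U&U^{-1}U\cdot U^{-1}\cdot U^{-1}U\cdot U&\mp4\\
\pm2&UU^{-1}&UU^{-1}\cdot U\cdot UU^{-1}\cdot U^{-1}&\pm4
\end{array}
$$
Thus each row provides at most $\ell(\LL^\tau)$ sets $Q_V$ on whose intersection $x^{-1}y\in O^\sigma$. Letting $O$ run over a family of size $\psi(\LL^\sigma)$ with $\bigcap O^\sigma=\{e\}$, we get $\psi(\Q)\le\psi(\LL^\sigma)\cdot\ell(\LL^\tau)$. This proves (3), (4), (5) and the first inequality in (1). The second follows from Lemma~\ref{hs}. For (2), use the sets $Q_V$ of the first two rows together: on their intersection $x^{-1}y\in O^{\vee2}$.
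\end{proof}

\begin{remark}
Theorem~\ref{bounds} contains \cite[Theorem 6.5]{BR2}. Items (1)--(3) are the same, and item (4) there has the additional factor $\ell^{\pm2}(G)$.

Item (5) there assumes that $G$ is $\pm6$-separated and gives the bound $\overline\psi(\LL^{\pm5})\cdot\ell^{\pm2}(G)$, where $\overline\psi(\LL^{\pm5})$ is the least number of sets $\overline{U^{\pm5}}$ with intersection $\{e\}$. This follows from our (5), since $U^{\pm4}\subset\overline{U^{\pm5}}\subset U^{\pm6}$ and $\ell(\LL^{\pm2})\le\ell^{\pm2}(G)$ (take $M_x=xU$).

The remaining inequalities in that theorem replace $\ell(\LL^\tau)$ by the corresponding number $q\ell^\tau(G)$ for the universal quasi-uniformity of $G$. They hold because the latter contains $\LL$.
\end{remark}

\section{A counterexample}\label{s5}

Let $\kappa$ be an uncountable cardinal. For finite $F\subset\kappa$ and $m\in\IN$ consider the submonoid
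$$W_{F,m}=\{g\in\IZ^\kappa:g|F=0,\ g(\kappa)\subset\{0\}\cup[m,\infty)\}$$
of $\IZ^\kappa$. The translates of these sets form a base of the paratopological group ${\uparrow}\IZ^\kappa$ introduced in \cite{BR2}. Its topology refines the product topology, in which every $W_{F,m}$ is closed, and $\bigcap_mW_{\emptyset,m}=\{0\}$. So it is Hausdorff, zero-dimensional and of countable pseudocharacter.

Banakh and Ravsky prove that it is not submetrizable if $2^\kappa>\mathfrak c$ or if Martin's Axiom holds. They ask whether ${\uparrow}\IZ^{\w_1}$ is consistently submetrizable \cite[Problem 7.4]{BR2}. A diagonal argument shows that no hypothesis is needed.

\begin{theorem}
For every uncountable cardinal $\kappa$ the group ${\uparrow}\IZ^\kappa$ is not submetrizable.
\end{theorem}

\begin{proof}
The functions vanishing outside $\w_1$ form a copy of ${\uparrow}\IZ^{\w_1}$, so we may take $\kappa=\w_1$. Suppose that $d$ is a continuous metric. For each $x$, by considering the balls of radii $\frac1n$, we find $\alpha_x<\w_1$ such that every $d$-ball centered at $x$ contains a set $x+W_{F,m}$ with $F\subset\alpha_x$.

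We claim that $x$ is determined by $\alpha_x$ and $x|\alpha_x$. Let $\alpha_x=\alpha_y=\alpha$ and $x|\alpha=y|\alpha$. For finite $F,F'\subset\alpha$, the function equal to $x$ on $\alpha$ and to $\max\{x,y\}+m+m'$ elsewhere lies in both $x+W_{F,m}$ and $y+W_{F',m'}$. So every ball centered at $x$ meets every ball centered at $y$, and $x=y$.

Now define $z\in\IZ^{\w_1}$ by recursion. Given $z|\alpha$, there is at most one $x$ with $\alpha_x=\alpha$ and $x|\alpha=z|\alpha$. Put $z(\alpha)=x(\alpha)+1$ if it exists, and $z(\alpha)=0$ otherwise. At the stage $\alpha=\alpha_z$ this $x$ is $z$ itself, so $z(\alpha)=z(\alpha)+1$, a contradiction.
\end{proof}

\end{document}
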